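# A short proof of the McCune–Padmanabhan–Veroff single law for lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCune, Padmanabhan and Veroff found two identities of length 29, each of which defines the variety of lattices. Their published proof treats the first identity by a 50-step machine derivation, followed by an appeal to McKenzie's four-identity basis. We give a short proof by hand that treats both identities together and uses no basis theorem. We read a binary relation off the identity and show directly that it is a lattice order.

## 1. Introduction

We write $x+y$ for $x\vee y$ and $xy$ for $x\wedge y$, with products binding more tightly than sums. Neither operation is assumed to be commutative or associative. Consider the identities

$$
\bigl[(y+x)x+\bigl(z(x+x)+ux\bigr)v\bigr]\,\bigl[w+(s+x)(x+t)\bigr]=x, \tag{A1}
$$

$$
\bigl[(y+x)x+\bigl(z(x+x)+ux\bigr)v\bigr]\,\bigl[(w+x)(s+x)+t\bigr]=x. \tag{A2}
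$$

**Theorem** (McCune, Padmanabhan and Veroff [1]). *For an algebra $(A,+,\cdot)$ with two binary operations, the following are equivalent:*

1. *$A$ is a lattice with join $+$ and meet $\cdot$;*
2. *$A$ satisfies* (A1);
3. *$A$ satisfies* (A2).

### Previous work

McKenzie [2] proved that lattices can be defined by one identity. Identities of lengths 243, 79 and 77 were found by Padmanabhan [3], by McCune and Padmanabhan [4], and by Veroff [5], respectively. The identities (A1) and (A2), of length 29, came from a large computer search [1].

The simplest proof I have found in the literature is the one printed in [1]. It is a derivation of 50 paramodulation steps, which Wos obtained by shortening an Otter proof of about 170 steps. It leads from (A1) to the identities

$$
x+y(xz)=x,\qquad x\bigl(y+(x+z)\bigr)=x,
$$

$$
(yx+xz)+x=x,\qquad \bigl((y+x)(x+z)\bigr)x=x.
$$

It then invokes McKenzie's theorem that these four identities define lattices. No proof for (A2) is printed in [1]. Separate machine proofs for (A1), for (A2) and for McKenzie's theorem are available at [6]. I also recall, but have not confirmed, that Wos later reduced the 50 steps to 42. The simplifications below do not depend on the exact count.

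### What is new

The contribution of this note is the proof, which is simpler in four ways.

- **Two rules replace the long intermediate identities.** We define a relation $\le$ at the outset and prove a sandwich rule and a transfer rule for it, each in a few lines.
- **Idempotence has a short explanation.** The sets $\{(y+x)x: y\in A\}$ are pairwise disjoint, and the sets belonging to $x$ and to $x+x$ intersect. Hence $x+x=x$.
- **McKenzie's theorem is not needed.** We check directly that $\le$ is a partial order with supremum $+$ and infimum $\cdot$.
- **One argument covers (A1) and (A2).**

The proof uses no computer calculation and no result from the literature. Section 3 records what it shares with [1].

## 2. The proof

Fix one of the identities (A1), (A2). For $x\in A$, define three nonempty subsets of $A$, in which all letters other than $x$ range over $A$:

$$
M(x)=\{(y+x)x\},\qquad D(x)=\bigl\{\bigl(z(x+x)+ux\bigr)v\bigr\},
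$$

$$
U(x)=\begin{cases}\{w+(s+x)(x+t)\}&\text{for (A1)},\\[2pt] \{(w+x)(s+x)+t\}&\text{for (A2)}.\end{cases}
$$

The three expressions share only the variable $x$, so the identity says exactly that

$$
(m+a)r=x\qquad\text{for all } m\in M(x),\ a\in D(x),\ r\in U(x). \tag{$*$}
$$

In a lattice, $M(x)=\{x\}$, the elements of $D(x)$ lie below $x$, and the elements of $U(x)$ lie above $x$. Thus every lattice satisfies $(*)$.

Conversely, assume $(*)$, and **define**

$$
a\le x\iff a\in D(x).
$$

We do not yet know that this relation is an order. The notation $a\le b\le c$ means only that $a\le b$ and $b\le c$.

### Step 1. Two rules

**Sandwich rule.** *If $a\le b\le c$ and $m\in M(b)$, then $b=(m+a)(c+c)$.*

*Proof.* By $(*)$, it suffices to show that $c+c\in U(b)$. Choose $n\in M(c)$.

For (A1), taking $w=b$ shows that $U(c)$ contains an element of the form $b+q$. Since $b\le c$, $(*)$ gives $c=(n+b)(b+q)$. Hence $c+c=c+(n+b)(b+q)\in U(b)$.

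For (A2), $U(c)$ contains an element of the form $q+b$, and in the same way $c+c=(n+b)(q+b)+c\in U(b)$. ∎

**Transfer rule.** *Let $m\in M(a)$. If $m\le x$, or if $m=z(x+x)$ for some $z$, then $a\le x$.*

*Proof.* The first hypothesis implies the second: choose any $d\in D(m)$ and apply the sandwich rule to $d\le m\le x$.

So let $m=z(x+x)$. Taking $v=x$ in the definition of $D(a)$ shows that $D(a)$ contains an element of the form $px$. For any $r\in U(a)$, $(*)$ gives

$$
a=(m+px)r=\bigl(z(x+x)+px\bigr)r\in D(x).\qquad ∎
$$

### Step 2. Reflexivity

*For all $x,u\in A$,*

$$
x+x\le x,\qquad ux\le x,\qquad x\le x. \tag{1}
$$

*Proof.* Apply the transfer rule three times.

- Every element of $M(x+x)$ has the form $z(x+x)$. Hence $x+x\le x$.
- For any $z$, the element $\bigl(z(x+x)+ux\bigr)(ux)$ lies in both $M(ux)$ and $D(x)$. Hence $ux\le x$.
- Every element of $M(x)$ has the form $ux$, and so is $\le x$. Hence $x\le x$. ∎

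### Step 3. Idempotence

*For all $x,y\in A$,*

$$
x+x=x,\qquad (y+x)x=x,\qquad xx=x. \tag{2}
$$

*Proof.* Let $m\in M(x)$. Then $m\le x$ by (1). Since $m\le m$, the transfer rule also gives $x\le m$. The sandwich rule for $m\le x\le m$ yields

$$
x=(m+m)(m+m).
$$

Thus $m$ determines $x$. In other words, **the sets $M(x)$ are pairwise disjoint**.

Now put $e=x+x$. If $e\le b\le x$, the sandwich rule gives $b=(n+e)e$ for any $n\in M(b)$. Therefore

$$
e\le b\le x\quad\Longrightarrow\quad b\in M(e).
$$

By (1) this applies to $b=x$, so $x\in M(e)$. It also applies to $b=m$: we know that $m\le x$, and the transfer rule turns $x\in M(e)$ and $x\le m$ into $e\le m$. Hence $m\in M(e)\cap M(x)$, and disjointness gives $e=x$.

It follows that $x\in M(x)$ for every $x$. Any $m\in M(x)$ therefore lies in $M(m)$ as well, so $m=x$ by disjointness. This is the second identity in (2). Finally, $xx=(x+x)x=x$. ∎

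From now on we use (2), and in particular $M(x)=\{x\}$, without comment.

### Step 4. The relation is a partial order

The sandwich rule now says that $(b+a)c=b$ whenever $a\le b\le c$. Applying it to $a\le a\le b$ and to $a\le b\le b$ gives

$$
a\le b\quad\Longrightarrow\quad ab=a\ \text{ and }\ (b+a)b=b. \tag{3}
$$

If $a,b\le x$, then (3) gives $(a+b)v=\bigl(a(x+x)+bx\bigr)v\in D(x)$ for every $v$. The special cases $v=a+b$ and $b=a$ show that

$$
a,b\le x\quad\Longrightarrow\quad a+b\le x, \tag{4}
$$

$$
a\le x\quad\Longrightarrow\quad av\le x\ \text{ for all } v. \tag{5}
$$

If $a\le b$, then $b+a\le b$ by (4). The two parts of (3) give $b+a=(b+a)b=b$, and then $ba=(b+a)a=a$. Thus

$$
a\le b\quad\Longrightarrow\quad b+a=b\ \text{ and }\ ba=a. \tag{6}
$$

The relation $\le$ is reflexive by (1). It is antisymmetric, because $a\le b\le a$ gives $a=ab=b$ by (3) and (6). It is transitive, because $a\le b\le c$ gives $a=ba\le c$ by (6) and (5).

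### Step 5. The operations are supremum and infimum

For $r\in U(x)$, $(*)$ and (1) give $x=(x+x)r=xr\le r$. Thus

$$
r\in U(x)\quad\Longrightarrow\quad x\le r. \tag{7}
$$

Also, $ab\le a$ by (5) and $ab\le b$ by (1). So every product is a lower bound of its two factors.

*Supremum.* We have $b=(a+b)b\le a+b$. Moreover,

$$
a+b=(a+b)+(a+a)(a+b)\qquad\text{and}\qquad a+b=(a+a)(a+a)+b.
$$

The first equality is (6) applied to $(a+a)(a+b)\le a+b$, and the second follows from (2). They show that $a+b\in U(a)$ for (A1) and (A2), respectively. Hence $a\le a+b$ by (7). By (4), $a+b$ is the least upper bound of $a$ and $b$. In particular, $+$ is commutative.

*Infimum.* Let $x\le a$ and $x\le b$. By (6) and commutativity, $a=a+x$ and $b=b+x=x+b$. Since $ab=ab+ab$, we obtain

$$
ab=ab+(a+x)(x+b)\qquad\text{and}\qquad ab=(a+x)(b+x)+ab.
$$

These show that $ab\in U(x)$ for (A1) and (A2), respectively. Hence $x\le ab$ by (7), and $ab$ is the greatest lower bound of $a$ and $b$.

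Therefore $(A,\le)$ is a lattice with join $+$ and meet $\cdot$. This proves the theorem. ∎

## 3. Relation to the earlier proof

Line numbers refer to the derivation in [1, §3].

Steps 1 and 2 are indebted to that derivation. The substitution behind the sandwich rule occurs there repeatedly, for example in lines 3, 5, 8 and 11–13. The three statements in (1) correspond to lines 2, 7 and 10. An equational derivation must repeat the substitution for each new term and carry the whole term along, which is why line 5 contains 28 occurrences of variables. Here each rule is proved once, for arbitrary elements related by $\le$.

After that point the proofs take different routes. The derivation in [1] needs 25 further steps to pass from line 10 to the identities (2), which are its lines 32, 34 and 35. Step 3 obtains them from the disjointness of the sets $M(x)$. Steps 4 and 5 then replace both lines 36–51 and the appeal to McKenzie's theorem.

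## References

[1] W. McCune, R. Padmanabhan and R. Veroff, *Yet another single law for lattices*, Algebra Universalis **50** (2003), 165–169; arXiv:math/0307284.

[2] R. McKenzie, *Equational bases for lattice theories*, Math. Scand. **27** (1970), 24–38.

[3] R. Padmanabhan, *Equational theory of algebras with a majority polynomial*, Algebra Universalis **7** (1977), 273–275.

[4] W. McCune and R. Padmanabhan, *Single identities for lattice theory and for weakly associative lattices*, Algebra Universalis **36** (1996), 436–449.

[5] R. Veroff, *Lattice Theory*, web page, https://www.cs.unm.edu/~veroff/LT.

[6] W. McCune, *Prover9 Examples: Lattice Theory Single Axioms*, https://cs.unm.edu/~mccune/mace4/examples/2009-11A/ltsax/index.html. See also the Otter files accompanying [1], https://www.cs.unm.edu/~mccune/papers/ltsax/.
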